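\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The critical Fujita exponent]{The critical Fujita exponent for the fractional Laplacian on homogeneous and negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be the nonnegative Laplace--Beltrami operator of a manifold whose spectrum starts at $\lambda_0>0$, and let $\sigma\in(0,1]$. We study the equation
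\[
\partial_tu+\Delta^\sigma u=h(t)u^\gamma .
\]
For $h(t)=\e^{\beta t}$, we prove that positive global solutions exist if and only if $\gamma\geq1+\beta/\lambda_0^\sigma$, on every homogeneous manifold and on the universal cover of every compact negatively curved manifold. On these covers, and on symmetric spaces of non-compact type of any rank, we characterize all the coefficients $h\geq0$ which admit a global solution.

The critical case rests on a Poincar\'e inequality at the bottom of the spectrum. Two examples show that negative curvature alone, or a compact quotient alone, does not prevent blow-up at the critical exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fujita~\cite{Fu} discovered that the equation $\partial_tu+\Delta u=u^\gamma$ on $\R^n$ changes character at $\gamma=1+2/n$. Below this value all positive solutions blow up, and above it the small ones are global. The borderline value was later found to give blow-up.

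A spectral gap removes this threshold, unless the reaction grows in time. Let $M$ be a complete Riemannian manifold of dimension $n$, let $\Delta$ be its nonnegative Laplace--Beltrami operator, and suppose that $\lambda_0=\inf\operatorname{spec}\Delta$ is positive. For $\sigma\in(0,1]$ and $\gamma>1$ consider
\begin{equation}\label{eq}
\partial_tu+\Delta^\sigma u=h(t)u^\gamma\quad\text{in }(0,\infty)\times M,\qquad u(0)=f\geq0 .
\end{equation}
When $h(t)=\e^{\beta t}$ with $\beta>0$, the relevant exponent is
\[
\gamma^*=1+\beta/\lambda_0^\sigma .
\]
On the hyperbolic space $\mathbb H^n$, with $\sigma=1$, this is due to Bandle, Pozio and Tesei~\cite{BPT}. Wang and Yin~\cite{WY} completed their work by showing that global solutions exist at $\gamma=\gamma^*$ for every $\beta$. Bruno and Papageorgiou~\cite{BP} proved the same dichotomy for $\sigma\in(0,1)$ on symmetric spaces of rank one. On a symmetric space of higher rank and pseudo-dimension $\nu$ they covered all cases except $\gamma=\gamma^*$, $\beta\leq2\lambda_0^\sigma/\nu$.

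Away from $\gamma^*$ the geometry matters little; see~\cite{Pu} and the abstract criteria of Castillo, Freire and Loayza~\cite{CFL} and of Meglioli and Punzo~\cite{MP}. These criteria give global solutions under integral conditions of the type
\begin{equation}\label{meier}
\int_1^\infty h(t)\,\|\e^{-t\Delta^\sigma}\|_{1\to\infty}^{\gamma-1}\,dt<\infty,
\end{equation}
which go back to Weissler~\cite{We} and Meier~\cite{Me}. Already on $\mathbb H^n$, condition~\eqref{meier} fails at $\gamma^*$ when $\beta$ is small.

\smallskip

Our first result settles the critical case on two large classes of manifolds.

\begin{mainthm}\label{A}
Let $M$ be a homogeneous Riemannian manifold with $\lambda_0>0$, or the universal cover of a compact manifold of negative sectional curvature. Suppose $\sigma\in(0,1]$ and $h(t)=\e^{\beta t}$ with $\beta>0$.
\begin{itemize}
\item If $1<\gamma<\gamma^*$, every nontrivial solution of~\eqref{eq} blows up in finite time.
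\item If $\gamma\geq\gamma^*$, the solution is global whenever $\|f\|_2+\|f\|_\infty$ is small enough.
\end{itemize}
\end{mainthm}

This contains \cite[Theorem A]{BP} and closes the range left open there in higher rank. It also applies to Damek--Ricci spaces, and to any left-invariant metric on a connected Lie group which is non-unimodular or non-amenable.

The second result allows an arbitrary coefficient. Recall that the pseudo-dimension of a symmetric space is its rank plus twice the number of positive indivisible roots; it is at least $3$, and equals $3$ on $\mathbb H^n$.

\begin{mainthm}\label{B}
Let $M$ be a symmetric space of non-compact type and pseudo-dimension $\nu$, or the universal cover of a compact manifold of negative sectional curvature, in which case set $\nu=3$. Suppose $\sigma\in(0,1]$ and $\gamma>1$, and let $h\geq0$ be locally integrable on $[0,\infty)$. Then~\eqref{eq} has a nontrivial global solution if and only if
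\begin{equation}\label{crit}
\sup_{t\geq1}\,\big(t^{-\nu/2}\e^{-\lambda_0^\sigma t}\big)^{\gamma-1}\int_0^th(s)\,ds<\infty .
\end{equation}
If~\eqref{crit} holds and $1\leq p<2$, every $f\neq0$ with $\|f\|_p+\|f\|_\infty$ small enough gives a global solution, and $\|u(t)\|_\infty\asymp t^{-\nu/2}\e^{-\lambda_0^\sigma t}$ for $t\geq1$.
\end{mainthm}

For instance, if $h(t)=(1+t)^a\e^{\beta t}$ and $\gamma=\gamma^*$, global solutions exist exactly when
\[
a\leq\tfrac\nu2(\gamma-1).
\]
Condition~\eqref{meier} requires $a<\frac\nu2(\gamma-1)-1$, and the results of~\cite{WY,BP} in rank one give $a\leq0$. To our knowledge, Theorem~\ref{B} is new even for $M=\mathbb H^n$ and $\sigma=1$.

Theorem~\ref{A} is deduced from the following inequality. On $\mathbb H^n$ with $\sigma=1$ it is due to Mancini and Sandeep~\cite{MS}, and on symmetric spaces with $\sigma<1$ it is proved in~\cite{BP}.

\begin{mainthm}\label{C}
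Let $M$ be as in Theorem~\ref{A}. Suppose $\sigma\in(0,1]$, $2<q\leq\frac{2n}{n-2\sigma}$ and $q<\infty$. There is $C>0$ such that, for all $u$ in the domain of $\Delta^{\sigma/2}$,
\begin{equation}\label{PS}
\|u\|_q^2\leq C\big(\|\Delta^{\sigma/2}u\|_2^2-\lambda_0^\sigma\|u\|_2^2\big).
\end{equation}
\end{mainthm}

One might expect Theorem~\ref{A} to hold on all pinched Cartan--Hadamard manifolds, or on all coverings of compact manifolds with $\lambda_0>0$. Both statements are false.

\begin{mainthm}\label{D}
Suppose $\sigma\in(0,1]$, $h(t)=\e^{\beta t}$ and $\gamma=\gamma^*$.
\begin{itemize}
\item[(i)] For $n\geq2$ and $b>1$ there is a Cartan--Hadamard $n$-manifold, with sectional curvature in $[-b^2,-1]$, on which every nontrivial solution blows up in finite time, for all $\beta>0$.
\item[(ii)] For $n\geq5$ there is a compact $n$-manifold on whose universal cover $\lambda_0>0$ and every nontrivial solution blows up in finite time, for all $0<\beta<\lambda_0^\sigma/n$.
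\end{itemize}
\end{mainthm}

We now comment on the proofs. The blow-up statements in Theorems~\ref{A} and~\ref{B} follow from a classical argument of Weissler, so the new content of those theorems is existence. In~\cite{WY,BP} the critical case is reached by solving a semilinear elliptic equation. We avoid this step, because~\eqref{PS} already controls the $L^2$ norm of a small solution.

To prove~\eqref{PS} on a homogeneous manifold we use a ground state which is equivariant under a solvable group, and compare its character with the modular function. The relation between modular function and spectral gap is known; see Saloff-Coste and Woess~\cite{SW}. Theorem~\ref{B} uses $L^{q'}\to L^q$ decay at a rate independent of $q>2$, as Anker and Pierfelice~\cite{AP} did for the Schr\"odinger equation. In variable curvature we derive this decay from the work of Ledrappier and Lim~\cite{LL}. The manifold in Theorem~\ref{D}(ii) is modelled on Cartwright's random walks on free products~\cite{Ca}.

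One question remains open. We do not know whether Theorem~\ref{B} holds on every homogeneous manifold with $\lambda_0>0$, with $\|\e^{-t\Delta^\sigma}\|_{1\to\infty}$ in place of $t^{-\nu/2}\e^{-\lambda_0^\sigma t}$.

\subsection*{Structure of the paper}
Sections~\ref{s2} and~\ref{s3} collect linear estimates and basic facts on solutions. Sections~\ref{s4} and~\ref{s5} prove Theorems~\ref{A} and~\ref{B}, assuming Theorem~\ref{C} and Proposition~\ref{decay}. These two results are established in Sections~\ref{s6} and~\ref{s7}. Theorem~\ref{D} is proved in Section~\ref{s8}.

\section{Preliminaries: heat kernels and subordination}\label{s2}

Throughout, $M$ is complete and connected, has dimension $n\geq2$, bounded sectional curvature and positive injectivity radius, and $\lambda_0>0$. All the manifolds above are of this kind. We write $\mu$ for the Riemannian measure, $d$ for the distance and $o$ for a base point. The symbols $\lesssim$ and $\asymp$ denote inequalities up to positive constants. Set
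\[
\lambda=\lambda_0^\sigma,\qquad L=\Delta-\lambda_0,\qquad P_t=\e^{-t\Delta^\sigma},\qquad S_t=\e^{\lambda t}P_t,
\]
and $Q_\sigma(u)=\|\Delta^{\sigma/2}u\|_2^2-\lambda\|u\|_2^2$.

\subsection{Heat kernel}
Let $k_t$ be the kernel of $\e^{-tL}$. The local elliptic and parabolic Harnack inequalities hold uniformly on $M$, and (see~\cite{SC})
\begin{align}
k_t(x,y)&\leq Ct^{-n/2}\e^{Ct-d(x,y)^2/(5t)}, &&t>0,\label{gauss}\\
k_t(x,y)&\leq C_R\,k_{t+1}(x',y'), &&t\geq1,\quad d(x,x'),\,d(y,y')\leq R.\label{harn}
\end{align}
By~\eqref{gauss} and the spectral gap, $\|\e^{-t\Delta}\|_{1\to\infty}\lesssim t^{-n/2}$ for all $t>0$. Hence, by \cite[Chapter II]{VSC} and the gap again,
\begin{equation}\label{sob}
\|u\|_q\lesssim\|\Delta^{\sigma/2}u\|_2,\qquad 2\leq q\leq\tfrac{2n}{n-2\sigma},\quad q<\infty .
\end{equation}
For $0\leq\eps\leq\lambda_0$ we shall use the kernels
\[
G_\eps=\int_0^\infty\e^{-\eps t}k_t\,dt,\qquad T_\eps=\int_0^\infty\e^{-\eps t}k_{t+1}\,dt .
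\]
For $\eps>0$ they represent $(L+\eps)^{-1}$ and $\e^{-L}(L+\eps)^{-1}$.

\subsection{Fractional heat kernel}
We have $P_t=\int_0^\infty\e^{-s\Delta}\,\eta_t(ds)$, where $\eta_t$ is the probability measure with Laplace transform $a\mapsto\e^{-ta^\sigma}$. Thus $P_t$ is sub-Markovian, has a positive kernel, and maps $L^2$ to $L^\infty$. Put $\pi_t(ds)=\e^{\lambda t-\lambda_0s}\eta_t(ds)$. Then
\begin{equation}\label{subord}
S_t=\int_0^\infty\e^{-sL}\,\pi_t(ds),\qquad\int_0^\infty\e^{-as}\,\pi_t(ds)=\e^{-t((\lambda_0+a)^\sigma-\lambda)} .
\end{equation}
So $\pi_t$ is a probability measure with mean $\sigma\lambda_0^{\sigma-1}t$. Markov's inequality, applied to $\e^{-s}$ and to $s$, gives $c_0,c_1>0$ such that
\begin{equation}\label{tails}
\pi_t([0,c_0t])\leq\e^{-c_0t},\qquad\pi_t((c_1t,\infty))\leq\tfrac12 .
\end{equation}

\subsection{Large time decay}

\begin{proposition}\label{decay}
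Let $M$ and $\nu$ be as in Theorem~\ref{B}, and $2<q<\infty$. For $t\geq1$,
\[
\|\e^{-tL}\|_{q'\to q}\lesssim t^{-\nu/2},\qquad k_t(o,o)\asymp t^{-\nu/2}.
\]
\end{proposition}

On symmetric spaces this is due to Cowling, Giulini and Meda~\cite{CGM}; see also~\cite{AJ}. The other case is proved in Section~\ref{s7}.

Write $\theta(t)=(1+t)^{-\nu/2}$ and $\|f\|_{[r]}=\max(\|f\|_r,\|f\|_\infty)$. This norm is nonincreasing in $r$.

\begin{corollary}\label{cor}
Let $M$ and $\nu$ be as in Theorem~\ref{B}, and $2<q<\infty$. Then
\begin{equation}\label{upper}
\|S_tf\|_{[q]}\leq C_0\,\theta(t)\|f\|_{[q']},\qquad t\geq0 .
\end{equation}
If $0\leq f\in L^\infty$ and $f\neq0$, then $\|S_tf\|_\infty\gtrsim\theta(t)$ for $t\geq1$.
\end{corollary}

\begin{proof}
First let $\sigma=1$. For $t\leq2$, estimate~\eqref{upper} holds because $\e^{-tL}$ is bounded on $L^q$ and $L^\infty$. For $t\geq2$ it follows from Proposition~\ref{decay} and $\|\e^{-L}\|_{q\to\infty}<\infty$. For general $\sigma$, use~\eqref{subord} and $\int\theta\,d\pi_t\leq\theta(c_0t)+\e^{-c_0t}\lesssim\theta(t)$.

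Let $B$ be a ball centred at $o$. By~\eqref{harn}, $\langle\e^{-sL}\one_B,\one_B\rangle\gtrsim\theta(s)$ for $s\geq2$, hence for all $s\geq0$ by monotonicity. Since $S_1f\gtrsim\one_B$, \eqref{subord} and~\eqref{tails} give
\[
\|S_{t+1}f\|_\infty\gtrsim\langle S_t\one_B,\one_B\rangle\gtrsim\theta(c_1t).\qedhere
\]
\end{proof}

\section{The Fujita problem}\label{s3}

We always assume that $0\leq f\in L^\infty$ and that $h\geq0$ is locally integrable.

\begin{definition}
A \emph{solution} of~\eqref{eq} on $[0,\tau)$ is a nonnegative function $u$, bounded on $[0,\tau']\times M$ for each $\tau'<\tau$, such that
\[
u(t)=P_tf+\int_0^th(s)P_{t-s}\big(u(s)^\gamma\big)\,ds .
\]
It is \emph{global} if $\tau=\infty$, and \emph{nontrivial} if $f\neq0$.
\end{definition}

The contraction principle gives a unique maximal solution. If it is not global, $\|u(t)\|_\infty$ blows up in finite time. On $\mathbb H^n$, for continuous $f$ and $h$, these solutions are classical \cite[Proposition 3.2]{BP}.

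The function $v=\e^{\lambda t}u$ satisfies
\begin{equation}\label{veq}
v(t)=S_tf+\int_0^t\tilde h(s)S_{t-s}\big(v(s)^\gamma\big)\,ds,\qquad\tilde h(s)=\e^{-(\gamma-1)\lambda s}h(s).
\end{equation}
The Picard iterates of~\eqref{veq}, starting from $v_0(t)=S_tf$, form an increasing sequence $(v_j)$. If they are uniformly bounded on $[0,\tau]\times M$, they converge there to the solution.

The next lemma is Weissler's necessary condition~\cite{We}; see also~\cite{CFL,MP}.

\begin{lemma}\label{weissler}
If $u$ is global and $0\leq t_0<t$, then
\[
(\gamma-1)\,\|P_{t-t_0}u(t_0)\|_\infty^{\gamma-1}\int_{t_0}^th(s)\,ds\leq1 .
\]
\end{lemma}

\begin{proof}
We may assume $t_0=0$ and $f\neq0$. Fix $x$ and set
\[
y(s)=P_{t-s}u(s)(x)=P_tf(x)+\int_0^sh(r)P_{t-r}\big(u(r)^\gamma\big)(x)\,dr .
\]
This function is positive and absolutely continuous on $[0,t]$. Jensen's inequality gives $y'\geq hy^\gamma$, so $y(0)^{1-\gamma}\geq(\gamma-1)\int_0^th$.
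\end{proof}

\section{Blow-up in finite time}\label{s4}

\begin{proposition}\label{blow}
Every nontrivial solution blows up in finite time if either
\begin{itemize}
\item[(i)] $h(t)=\e^{\beta t}$ and $1<\gamma<\gamma^*$, or
\item[(ii)] $M$ is as in Theorem~\ref{B} and~\eqref{crit} fails.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Choose $a>\lambda_0$ with $(\gamma-1)a^\sigma<\beta$, and $0\leq\psi\in C_c^\infty$ with $\|\psi\|_2=1$ and $\langle\Delta\psi,\psi\rangle\leq a$. The function $s\mapsto\e^{-ts^\sigma}$ is convex and decreasing. By the spectral theorem and Jensen's inequality, $\langle P_t\psi,\psi\rangle\geq\e^{-ta^\sigma}$. Since $P_1f\gtrsim\psi$, we get $\|P_{t+1}f\|_\infty\gtrsim\e^{-ta^\sigma}$. For a global solution this would contradict Lemma~\ref{weissler} as $t\to\infty$.

(ii) Combine Lemma~\ref{weissler} with the lower bound in Corollary~\ref{cor}.
\end{proof}

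\section{Global existence}\label{s5}

\subsection{Exponential coefficients}
If $h(t)=\e^{\beta t}$ and $\gamma\geq\gamma^*$, then $\tilde h\leq1$. So Theorem~\ref{A} follows from Proposition~\ref{blow}(i), Theorem~\ref{C} and the next result.

\begin{proposition}\label{energy}
Suppose that $\tilde h\leq1$ and that~\eqref{PS} holds for some $q\in(2,\gamma+1]$. If $\|f\|_{[2]}$ is small enough, then $u$ is global and $\|u(t)\|_{[2]}\lesssim\e^{-\lambda t}$.
\end{proposition}

\begin{proof}
Let $A=\max(1,2\|S_1\|_{2\to\infty})$, and suppose
\begin{equation}\label{small}
\|f\|_2\leq\eps,\qquad\|f\|_\infty\leq A\eps .
\end{equation}
It suffices to show that, for small $\eps$, the function $v$ exists on $[0,1]$, that $\|v(t)\|_{[2]}\lesssim\eps$ there, and that $v(1)$ again satisfies~\eqref{small}. The argument can then be repeated on each unit interval.

Take $(2\e^\lambda A\eps)^{\gamma-1}\leq\frac12$. Then $(2S_sf)^\gamma\leq S_sf$ for $s\leq1$, and by induction $v_j(t)\leq2S_tf$ on $[0,1]$. Therefore $v$ exists on $[0,1]$ and $v(t)\leq2S_tf$. This gives $\|v(t)\|_{[2]}\lesssim\eps$ and $\|v(1)\|_\infty\leq A\eps$.

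Since $\tilde hv^\gamma\in L^\infty(0,1;L^2)$, we have the energy identity
\[
\|v(1)\|_2^2=\|f\|_2^2-2\int_0^1\Big(Q_\sigma(v)-\tilde h\int_Mv^{\gamma+1}\,d\mu\Big)\,dt .
\]
By~\eqref{PS},
\[
\int_Mv^{\gamma+1}\,d\mu\leq\|v\|_\infty^{\gamma+1-q}\,\|v\|_q^{q-2}\,\|v\|_q^2\leq C\eps^{\gamma-1}Q_\sigma(v).
\]
If $C\eps^{\gamma-1}\leq1$, then $\|v(1)\|_2\leq\|f\|_2\leq\eps$.
\end{proof}

\begin{remark}
On a symmetric space, at $\gamma=\gamma^*$, one cannot replace $L^2$ by $L^p$ with $p>2$. Indeed, for $0<\eta<1-2/p$ the spherical function $\varphi_{i\eta\rho}$ is positive, lies in $L^p\cap L^\infty$, and has eigenvalue $(1-\eta^2)\lambda_0$. By Lemma~\ref{weissler}, all its positive multiples lead to blow-up.
\end{remark}

\subsection{Arbitrary coefficients}

\begin{proof}[Proof of Theorem~\ref{B}]
Necessity is Proposition~\ref{blow}(ii). Assume~\eqref{crit}. Then
\[
\sup_{i\geq0}\int_i^{i+1}\tilde h(s)\,\theta(s)^{\gamma-1}\,ds<\infty .
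\]
Splitting $[0,t]$ into unit intervals and using $\nu>2$, we obtain
\begin{equation}\label{conv}
\int_0^t\theta(t-s)\,\tilde h(s)\,\theta(s)^\gamma\,ds\lesssim\sum_{0\leq i\leq t}\theta(t-i)\,\theta(i)\lesssim\theta(t).
\end{equation}

Fix $q$ with $2<q\leq\min(p',\gamma+1)$, and let $\delta=\|f\|_{[q']}\leq\|f\|_{[p]}$. Since $\gamma q'\geq q$, we have $\|w^\gamma\|_{[q']}\leq\|w\|_{[q]}^\gamma$ for $w\geq0$. Suppose $\|v_j(t)\|_{[q]}\leq2C_0\delta\,\theta(t)$ for all $t$, which is true for $j=0$. By~\eqref{upper} and~\eqref{conv},
\[
\|v_{j+1}(t)\|_{[q]}\leq C_0\delta\,\theta(t)+C(2C_0\delta)^\gamma\,\theta(t)\leq2C_0\delta\,\theta(t),
\]
provided $\delta$ is small. So the solution is global and $\|v(t)\|_\infty\lesssim\theta(t)$. The reverse bound follows from $v(t)\geq S_tf$ and Corollary~\ref{cor}.
\end{proof}

\section{Fractional Poincar\'e inequality}\label{s6}

\subsection{Reduction to $\sigma=1$}
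Assume~\eqref{PS} for $\sigma=1$, and let $\sigma<1$. Write $u=u_1+u_2$ with $u_1=\one_{[\lambda_0,2\lambda_0]}(\Delta)u$. We have $s-\lambda_0\lesssim s^\sigma-\lambda$ on $[\lambda_0,2\lambda_0]$, and $s^\sigma\lesssim s^\sigma-\lambda$ on $[2\lambda_0,\infty)$. Using~\eqref{sob} for $u_2$,
\[
\|u\|_q^2\lesssim Q_1(u_1)+\|\Delta^{\sigma/2}u_2\|_2^2\lesssim Q_\sigma(u_1)+Q_\sigma(u_2)=Q_\sigma(u).
\]
It therefore suffices to treat $\sigma=1$ and, by density, real $u\in C_c^\infty$.

\subsection{Homogeneous manifolds}
The identity component $\mathsf G$ of the isometry group of a homogeneous manifold is a Lie group acting transitively. Divide $\mathsf G$ by its radical, and then by the centre of the quotient. The result is semisimple with trivial centre, so it has an Iwasawa decomposition $ANK$ with $K$ compact. The preimage $H$ of $AN$ is closed, solvable and cocompact in $\mathsf G$.

From now on we use only that $H$ is a closed amenable group of isometries with $H\backslash M$ compact. Thus Theorems~\ref{A} and~\ref{C} hold whenever such a group exists.

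\begin{lemma}\label{tau}
There are a Lipschitz function $\tau$ on $M$ and a nonzero continuous homomorphism $\chi\colon H\to\R$ such that $\tau(gx)=\tau(x)+\chi(g)$ and
\begin{equation}\label{ground}
\int_M|\nabla u-u\nabla\tau|^2\,d\mu\leq Q_1(u),\qquad u\in C_c^\infty .
\end{equation}
\end{lemma}

\begin{proof}
There is $\psi>0$ with $\Delta\psi=\lambda_0\psi$ and $\psi(o)=1$; see~\cite{Su}. By the Cheng--Yau gradient estimate, $\tau=\log\psi$ is Lipschitz, say with constant $\ell$. It satisfies, with equality,
\begin{equation}\label{ric}
\int_M\nabla\tau\cdot\nabla\zeta\,d\mu\geq\int_M(|\nabla\tau|^2+\lambda_0)\,\zeta\,d\mu,\qquad0\leq\zeta\in C_c^\infty .
\end{equation}
Let $\mathcal K$ be the set of all $\ell$-Lipschitz functions which vanish at $o$ and satisfy~\eqref{ric}. It is nonempty and convex. It is compact for locally uniform convergence, by the Arzel\`a--Ascoli theorem and the weak lower semicontinuity of the right side of~\eqref{ric}.

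The group $H$ acts on $\mathcal K$, continuously and affinely, by $(g\tau)(x)=\tau(g^{-1}x)-\tau(g^{-1}o)$. By amenability there is a fixed point $\tau$. It satisfies $\tau(gx)=\tau(x)+\chi(g)$ with $\chi(g)=\tau(go)$, and~\eqref{ric} with $\zeta=u^2$ is~\eqref{ground}.

If $\chi=0$, then $\tau$ is $H$-invariant and attains its minimum. It is superharmonic by~\eqref{ric}, hence constant. This contradicts~\eqref{ric}, since $\lambda_0>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C} for homogeneous $M$]
Let $2\leq q\leq\frac{2n}{n-2}$ with $q<\infty$; the value $q=2$ is included on purpose. Fix $a\in H$ with $\chi(a)\neq0$. Choose $R$ with $H\,\overline{B(o,R)}=M$, set $B=B(o,R+1)$, and let $D\supset B\cup aB$ be a bounded connected smooth domain.

Let $dg$ be a left Haar measure on $H$. For $E=B$ or $E=D$, the measure of $\{g:g^{-1}x\in E\}$ is an $H$-invariant function of $x$. On $\overline{B(o,R)}$ it is bounded above because the action is proper, and bounded below because the set contains a fixed neighbourhood of the identity. By Fubini's theorem,
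\begin{equation}\label{fubini}
\int_H\int_{gE}\psi\,d\mu\,dg\asymp\int_M\psi\,d\mu,\qquad\psi\geq0 .
\end{equation}

Given $u\in C_c^\infty$, put $w=\e^{-\tau}u$ and $F=\e^\tau\nabla w=\nabla u-u\nabla\tau$. Writing $w_E$ for the mean of $w$ on $E$, define
\[
U(g)=\e^{\chi(g)}w_{gB},\qquad\Phi(g)=\|F\|_{L^2(gD)},\qquad g\in H .
\]
Both functions are bounded and compactly supported. We have $\|\Phi\|_\infty\leq\|F\|_2$, and $\|\Phi\|_{L^2(H)}\lesssim\|F\|_2$ by~\eqref{fubini}. So~\eqref{ground} gives
\begin{equation}\label{Phi}
\|\Phi\|_{L^q(H)}\lesssim Q_1(u)^{1/2}.
\end{equation}

The domains $gD$ are all isometric, and $\e^\tau\asymp\e^{\chi(g)}$ on $gD$. The Sobolev--Poincar\'e inequality on $D$ therefore yields
\[
\e^{\chi(g)}\|w-w_{gB}\|_{L^q(gD)}\lesssim\Phi(g),
\]
uniformly in $g$. Since $gD$ contains $gB$ and $gaB$, it follows that
\[
\|u\|_{L^q(gB)}\lesssim|U(g)|+\Phi(g),\qquad\big|\e^{-\chi(a)}U(ga)-U(g)\big|\lesssim\Phi(g).
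\]
Now take norms in $L^q(H)$. Right translation by $a$ multiplies Haar integrals by a constant $\delta>0$, so $\|U(\cdot\,a)\|_q=\delta^{1/q}\|U\|_q$. Using~\eqref{fubini} and~\eqref{Phi}, we find
\[
\|u\|_q\lesssim\|U\|_q+Q_1(u)^{1/2},\qquad\big|\e^{-\chi(a)}\delta^{1/q}-1\big|\,\|U\|_q\lesssim Q_1(u)^{1/2}.
\]
Hence $\|u\|_q^2\lesssim Q_1(u)$ whenever $\delta^{1/q}\neq\e^{\chi(a)}$.

For $q=2$ this inequality is false, by the definition of $\lambda_0$. Therefore $\delta=\e^{2\chi(a)}$. Since $\chi(a)\neq0$, we conclude that $\delta^{1/q}\neq\e^{\chi(a)}$ for every $q>2$.
\end{proof}

\section{Negatively curved manifolds}\label{s7}

Let $M$ be the universal cover of a compact negatively curved manifold, with deck group $\Gamma$. We use four results from~\cite{LL}.
\begin{itemize}
\item[(a)] $t^{3/2}k_t(o,o)$ has a finite positive limit as $t\to\infty$ (Theorem 1.1).
\item[(b)] $G_0(x,y)\leq C\e^{-c\,d(x,y)}$ for $d(x,y)\geq1$ (Theorem 1.3).
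\item[(c)] The integral of $G_0(o,\cdot)^2$ over the sphere of centre $o$ and radius $R\geq1$ is bounded independently of $R$ (Section 2, after Hamenst\"adt).
\item[(d)] There is $R_0$ such that $G_\eps(x,y)\asymp G_\eps(x,w)G_\eps(w,y)$, uniformly in $\eps\in[0,\lambda_0]$, whenever $w$ lies on the segment $[x,y]$ at distance at least $R_0$ from both ends (the Ancona--Gou\"ezel inequality, Section 3).
\end{itemize}
We also use the rapid decay property of the hyperbolic group $\Gamma$~\cite{Jo,dlH}.
\begin{itemize}
\item[(e)] If $\kappa$ is supported in the word ball of radius $j$, convolution by $\kappa$ has norm at most $C(1+j)^C\|\kappa\|_2$ on $\ell^2(\Gamma)$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{decay}]
The estimate for $k_t(o,o)$ is (a). By~\eqref{harn} and cocompactness, $k_t(x,y)\leq\sup_zk_t(z,z)\lesssim t^{-3/2}$ for $t\geq1$. All constants below are independent of $\eps\in(0,\lambda_0]$.

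\emph{Step 1.} Put $\widehat G_\eps=\min(1,G_\eps)$. By Harnack's inequality, $\widehat G_\eps$ changes by a bounded factor when its arguments move a bounded distance. So (d) holds for $\widehat G_\eps$ whenever $w$ is within bounded distance of $[x,y]$.

The kernel $T_\eps$ is bounded and $T_\eps\lesssim G_\eps$, so $T_\eps\lesssim\widehat G_\eps$. Conversely, $\widehat G_\eps\leq T_\eps+\min(1,\int_0^1k_t\,dt)$, and the last term is bounded in $L^1\cap L^\infty$ in each variable. Consequently
\[
\int_M\widehat G_\eps(w,z)^2\,d\mu(z)\lesssim1+\int_0^\infty t\,\e^{-\eps t}k_{t+2}(w,w)\,dt\lesssim\eps^{-1/2}.
\]

\emph{Step 2.} We use a decomposition from~\cite{GL}. Fix $x$ and $y$. Triangles in $M$ are uniformly thin. So for each $z$ there is $w\in[x,y]$, at integer distance from $x$, which lies within bounded distance of both $[x,z]$ and $[z,y]$. Three applications of (d) give
\[
\widehat G_\eps(x,z)\,\widehat G_\eps(z,y)\lesssim\widehat G_\eps(x,y)\,\widehat G_\eps(w,z)^2 .
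\]
Sum over the possible $w$ and integrate in $z$. The kernel of the operator $T_\eps^2$ is then at most $C\eps^{-1/2}K$, where $K(x,y)=(1+d(x,y))\,\widehat G_0(x,y)$.

\emph{Step 3.} Let $K_j$ be the restriction of $K$ to $j\leq d(x,y)<j+1$. By (b), $\|K_j\|_{1\to\infty}\lesssim(1+j)\e^{-cj}$. Let $E\ni o$ be a bounded fundamental domain. On $gE\times g'E$ we have $K_j\lesssim\kappa_j(g^{-1}g')$, where
\[
\kappa_j(g)=(1+j)\,\widehat G_0(o,go)\,\one_{\{|d(o,go)-j|\leq C\}} .
\]
By (c) and Harnack's inequality, $\|\kappa_j\|_2\lesssim1+j$. By (e), $\|K_j\|_{2\to2}$ grows at most polynomially in $j$. The Riesz--Thorin theorem now gives $\sum_j\|K_j\|_{q'\to q}<\infty$ for $q>2$. Hence $\|T_\eps^2\|_{q'\to q}\lesssim\eps^{-1/2}$.

\emph{Step 4.} Since $\e^{-s}\leq2(1+s)^{-2}$ for $s\geq0$, the spectral theorem gives, for $t\geq1/\lambda_0$ and $\psi\in L^2\cap L^{q'}$,
\[
\langle\e^{-(t+2)L}\psi,\psi\rangle\leq2t^{-2}\langle T_{1/t}^2\psi,\psi\rangle\lesssim t^{-3/2}\|\psi\|_{q'}^2 .
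\]
The operator on the left is nonnegative, so the Cauchy--Schwarz inequality turns this into a bound for its $L^{q'}\to L^q$ norm. For bounded $t\geq1$ the required estimate follows from~\eqref{gauss} by interpolation.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{C}]
Let $\sigma=1$ and $\psi\in L^2\cap L^{q'}$. For $s\geq0$ we have $\int_0^1\e^{-ts}\,dt\lesssim(s+\lambda_0)^{-1}$. By the dual of~\eqref{sob} and Proposition~\ref{decay}, uniformly in $\eps>0$,
\[
\langle(L+\eps)^{-1}\psi,\psi\rangle\lesssim\langle\Delta^{-1}\psi,\psi\rangle+\int_1^\infty\langle\e^{-tL}\psi,\psi\rangle\,dt\lesssim\|\psi\|_{q'}^2 .
\]
Thus $|\langle u,\psi\rangle|^2\lesssim\langle(L+\eps)u,u\rangle\,\|\psi\|_{q'}^2$. Let $\eps\to0$ and take the supremum over $\|\psi\|_{q'}\leq1$.
\end{proof}

\section{Blow-up at the critical exponent}\label{s8}

Both parts of Theorem~\ref{D} follow from one criterion. If a group $\Lambda$ acts freely and properly by isometries, the kernel of $\e^{-tL}$ on $\Lambda\backslash M$ is $\bar k_t(x,y)=\sum_{z\in\Lambda}k_t(x,zy)$.

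\begin{lemma}\label{critblow}
Let $\Lambda\cong\Z^m$, $m\geq0$, act freely on $M$ by isometries, with $d(o,zo)\gtrsim|z|$. Suppose that $\lambda_0$ is an eigenvalue of the Laplacian on $L^2(\Lambda\backslash M)$. If $h(t)=\e^{\beta t}$, $\gamma=\gamma^*$ and $m(\gamma-1)<1$, then every nontrivial solution blows up in finite time.
\end{lemma}

\begin{proof}
Let $\phi$ be a normalized eigenfunction; we may assume $\phi(o)\neq0$. The spectral theorem gives $\bar k_t(o,o)\geq\phi(o)^2$. By~\eqref{gauss}, the terms with $|z|>bt$ contribute $o(1)$ to $\bar k_t(o,o)$ as $t\to\infty$, if $b$ is large.

Let $B$ be a ball centred at $o$ whose translates are disjoint, and let $\ell_t(z)$ be the infimum of the kernel of $S_t$ on $zB\times B$. By~\eqref{harn}, \eqref{subord} and~\eqref{tails}, after enlarging $b$ there is $t_0$ such that
\begin{equation}\label{mass}
\sum_{|z|\leq bt}\ell_t(z)\gtrsim1,\qquad t\geq t_0 .
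\end{equation}

Suppose that $u$ is nontrivial and global. Here $\tilde h=1$. Set
\[
\alpha(t,z)=\inf_{zB}v(t),\qquad Y(t)=\sum_{|z|\leq bt}\alpha(t,z).
\]
Lemma~\ref{weissler} on $[t,t+1]$ gives $\|P_1v(t)\|_\infty\lesssim1$. Hence $\alpha\lesssim1$ and $Y(t)\lesssim(1+t)^m$. On the other hand, $v(t)\geq S_tf\gtrsim S_{t-1}\one_B$, so $Y(t)\gtrsim1$ for $t\geq t_0+1$.

By~\eqref{veq},
\[
\alpha(t,z')\geq\mu(B)\int_0^t\sum_z\ell_{t-s}(z'-z)\,\alpha(s,z)^\gamma\,ds .
\]
Sum over $|z'|\leq bt$, and keep the terms with $|z|\leq bs$ and $|z'-z|\leq b(t-s)$. Then~\eqref{mass} and H\"older's inequality give
\[
Y(t)\gtrsim\int_0^{t-t_0}(1+s)^{-m(\gamma-1)}\,Y(s)^\gamma\,ds .
\]
Let $y(T)=\inf_{t\geq T}Y(t)$. For large $T$, integrating over $[T,3T/2]$ and using $y(T)\gtrsim1$, we get $y(2T)\gtrsim T^{1-m(\gamma-1)}y(T)$. So $y(2T)/y(T)\to\infty$, which contradicts $y(T)\lesssim(1+T)^m$.
\end{proof}

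\subsection{A pinched Cartan--Hadamard manifold}

\begin{proof}[Proof of Theorem~\ref{D}(i)]
Let $\kappa\colon[0,\infty)\to[1,b^2]$ be smooth, equal to $1$ on $[0,R]$ and to $b^2$ on $[R+1,\infty)$. Solve $\psi''=\kappa\psi$ with $\psi(0)=0$ and $\psi'(0)=1$, and give $\R^n$ the metric $dr^2+\psi(r)^2d\omega^2$. Its sectional curvatures lie between $-\kappa$ and $(1-\psi'^2)/\psi^2$. Both quantities belong to $[-b^2,-1]$, because $(\psi'^2)'=\kappa\,(\psi^2)'$. In particular $\lambda_0\geq(n-1)^2/4$.

Since $\psi'/\psi\to b$, the essential spectrum lies in $[(n-1)^2b^2/4,\infty)$. The manifold contains a hyperbolic ball of radius $R$, so $\lambda_0<(n-1)^2b^2/4$ for large $R$. Thus $\lambda_0$ is an eigenvalue, and Lemma~\ref{critblow} applies with $m=0$.
\end{proof}

\subsection{A connected sum of two tori}
Let $n\geq5$. Fix a metric $ds^2+\psi(s)^2d\omega^2$ on $\R\times\mathbb S^{n-1}$, with $\psi$ smooth, positive, even and equal to $|s|$ for $|s|\geq1$. The \emph{neck} is the part $|s|\leq1$, rescaled by a small factor $r$. Remove a ball of radius $r$ from two copies of the flat torus $\R^n/\Z^n$, and join them by the neck.

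Let $M$ be the universal cover of this manifold. The deck group $\Z^n*\Z^n$ is non-amenable, so $\lambda_0>0$ by~\cite{Br}. The manifold $M$ consists of \emph{sheets}, copies of $\R^n\setminus\bigcup_{z\in\Z^n}B(z,r)$, joined by necks like the vertices of a tree by its edges. The middle sphere $\Sigma_e$ of a neck $e$ separates $M$, and an isometric reflection exchanges the two sides. Test functions supported in one sheet show that $\lambda_0\lesssim r^{n-2}$.

Fix a sheet $X\ni o$, with necks $e_z$, $z\in\Z^n$, and let $\Lambda\cong\Z^n$ be its stabilizer in the deck group. As $\Lambda$ is a free factor, $d(o,zo)\gtrsim|z|$. As $\Lambda$ is amenable, the spectrum of $\Lambda\backslash M$ also starts at $\lambda_0$; see~\cite{BMP}. By Lemma~\ref{critblow} with $m=n$, Theorem~\ref{D}(ii) follows from the next statement.

\begin{proposition}
If $r$ is small, $\lambda_0$ is an eigenvalue on $L^2(\Lambda\backslash M)$.
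\end{proposition}

\begin{proof}
Let $\eps\in(0,\lambda_0]$ and $G=G_\eps$. For necks $e\neq e'$ put
\[
W(e,e')=r^{n-2}\sup_{\Sigma_e\times\Sigma_{e'}}G .
\]
No constant below depends on $\eps$, and those in Steps 1 and 2 do not depend on $r$. The maximum principle and integrations by parts are applied to the Dirichlet Green functions of an exhaustion of $M$, which increase to $G$.

\emph{Step 1. There is $C_1\geq1$ such that, if $e'$ separates $e$ from $e''$, then}
\begin{equation}\label{submult}
W(e,e'')\leq C_1W(e,e')\,W(e',e'').
\end{equation}
Take $w$ in the neck $e'$, at distance $r/2$ from $\Sigma_{e'}$, on the side of $e$. The function $G$ dominates the Dirichlet Green function of $\Delta$ on the neck, so by scaling $G(w,\cdot)\gtrsim r^{2-n}$ on $\Sigma_{e'}$. Thus, for $x\in\Sigma_e$, we have $G(x,\cdot)\lesssim W(e,e')\,G(w,\cdot)$ on $\Sigma_{e'}$. By the maximum principle this holds on the whole side containing $e''$. Harnack's inequality in the neck gives $G(w,\cdot)\lesssim r^{2-n}W(e',e'')$ on $\Sigma_{e''}$, and~\eqref{submult} follows.

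\emph{Step 2. We have $\sum_{z\neq0}W(e_0,e_z)^2\lesssim r^{2n-4}$.}
Let $X^\circ=\R^n\setminus\bigcup_zB(z,\frac18)\subset X$, which does not depend on $r$. Write $\partial_z=\partial B(z,\frac18)$ and $b_z=\sup_{\partial_0\times\partial_z}G$ for $z\neq0$.

The equation $(L+\eps)\phi=0$ has a positive solution on $\Lambda\backslash M$~\cite{Su}. Lift it to $M$. By Harnack's inequality we can normalize it so that $\phi\asymp1$ on $X^\circ$. Let $x\in\partial_0$ and $V=G(x,\cdot)/\phi$. Testing the equation of $G(x,\cdot)$ against $\phi\min(V,s)$ gives
\[
\int_M\phi^2\,|\nabla\min(V,s)|^2\,d\mu\leq s\,\phi(x),\qquad s>0 .
\]
The Euclidean Sobolev inequality holds on $X^\circ$, by extension into the holes. Hence $\mu(\{V>s\}\cap X^\circ)\lesssim s^{-n/(n-2)}$. By Harnack's inequality, $\#\{z:b_z>s\}\lesssim s^{-n/(n-2)}$. The $j$-th largest $b_z$ is therefore $O(j^{-(n-2)/n})$, and $\sum_zb_z^2\lesssim1$ because $n\geq5$.

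It remains to pass from $\partial_z$ to $\Sigma_{e_z}$. Let $U_z$ be the domain around $e_z$ bounded by $\partial_z$ and its mirror image. The solution of $\Delta\zeta=1$ in $U_z$ with zero boundary values is radial, and direct integration bounds it independently of $r$. Since $\lambda_0\to0$ as $r\to0$, for small $r$ every positive solution of $(L+\eps)\xi=0$ near $\overline{U_z}$ satisfies $\sup_{U_z}\xi\leq2\sup_{\partial U_z}\xi$.

Suppose that $x\notin\overline{U_z}$ lies on the same side of $\Sigma_{e_z}$ as $X$. By the reflection principle, $G(x,\bar y)\leq G(x,y)$ for $y\in\partial_z$, where $\bar y$ is the mirror image of $y$. So
\[
\sup_{\Sigma_{e_z}}G(x,\cdot)\leq2\sup_{\partial_z}G(x,\cdot).
\]
Applying this in both variables gives $W(e_0,e_z)\leq4r^{n-2}b_z$, which completes the step.

Set $\kappa(z)=C_1W(e_0,e_z)$ for $z\neq0$. We now fix $r$ so small that $\|\kappa\|_{\ell^2}\leq\frac12$ for all $\eps$. By symmetry, the same numbers $\kappa(z)$ occur for every sheet and every neck attached to it.

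\emph{Step 3. We have $\eps^{-1}\lesssim1+\|\kappa\|_{\ell^1}$.}
The argument is in the spirit of Haagerup's inequality~\cite{Ha}. Root the tree at $X$, and define two matrices indexed by the necks. Let $D(e,e')=C_1W(e,e')$ if $e'$ is a child of $e$. Let $R(e,e')=C_1W(e,e')$ if $e$ and $e'$ are distinct and leave the same sheet away from the root. All other entries are zero.

Each neck has at most one parent, so $DD^*$ is diagonal and $\|D\|=\|\kappa\|_{\ell^2}\leq\frac12$. Schur's test gives $\|R\|\leq\|\kappa\|_{\ell^1}$. The chain of necks from $e$ to $e'$ ascends, makes at most one step between siblings, and then descends. By~\eqref{submult}, $W\leq K$ off the diagonal, where
\[
K=\Big(\sum_{j\geq0}(D^*)^j\Big)(I+R)\Big(\sum_{j\geq0}D^j\Big),\qquad\|K\|\leq4(1+\|\kappa\|_{\ell^1}).
\]
Also $K(e,e)\geq1$.

Assign to each $x\in M$ a nearest neck $e(x)$. By~\eqref{harn}, $T_\eps(x,y)\lesssim G(x',y')$ whenever $x'$ and $y'$ are within bounded distance of $x$ and $y$. Choose $x'\in\Sigma_{e(x)}$ and $y'\in\Sigma_{e(y)}$; if $e(x)=e(y)$, choose $y'$ on a neighbouring neck instead. This gives $T_\eps(x,y)\lesssim K(e(x),e(y))$. The sets $\{x:e(x)=e\}$ have bounded volume, so $\eps^{-1}=\|T_\eps\|_{2\to2}\lesssim\|K\|$.

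\emph{Step 4.} By Step 3, Harnack's inequality and~\eqref{gauss},
\[
\eps^{-1}\lesssim1+\sum_{z\neq0}G_\eps(o,zo)\lesssim1+\int_1^\infty\e^{-\eps t}\,\bar k_t(o,o)\,dt .
\]
Letting $\eps\to0$, we see that $\bar k_t(o,o)$ does not tend to $0$ as $t\to\infty$. Since $L\geq0$ on $L^2(\Lambda\backslash M)$, the spectral theorem shows that $L$ has a nontrivial kernel there.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AJ} J.-Ph. Anker, L. Ji, \emph{Heat kernel and Green function estimates on noncompact symmetric spaces}, Geom. Funct. Anal. 9 (1999).
\bibitem{AP} J.-Ph. Anker, V. Pierfelice, \emph{Nonlinear Schr\"odinger equation on real hyperbolic spaces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).
\bibitem{BMP} W. Ballmann, H. Matthiesen, P. Polymerakis, \emph{On the bottom of spectra under coverings}, Math. Z. 288 (2018).
\bibitem{BPT} C. Bandle, M. A. Pozio, A. Tesei, \emph{The Fujita exponent for the Cauchy problem in the hyperbolic space}, J. Differential Equations 251 (2011).
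\bibitem{Br} R. Brooks, \emph{The fundamental group and the spectrum of the Laplacian}, Comment. Math. Helv. 56 (1981).
\bibitem{BP} T. Bruno, E. Papageorgiou, \emph{Blow-up exponents and a semilinear elliptic equation for the fractional Laplacian on hyperbolic spaces}, arXiv:2509.12349.
\bibitem{Ca} D. I. Cartwright, \emph{Some examples of random walks on free products of discrete groups}, Ann. Mat. Pura Appl. 151 (1988).
\bibitem{CFL} R. Castillo, R. Freire, M. Loayza, \emph{Global and nonglobal solutions for an abstract semilinear heat equation}, arXiv:2610.04550.
\bibitem{CGM} M. Cowling, S. Giulini, S. Meda, \emph{$L^p$--$L^q$ estimates for functions of the Laplace--Beltrami operator on noncompact symmetric spaces. I}, Duke Math. J. 72 (1993).
\bibitem{Fu} H. Fujita, \emph{On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$}, J. Fac. Sci. Univ. Tokyo Sect. I 13 (1966).
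\bibitem{GL} S. Gou\"ezel, S. P. Lalley, \emph{Random walks on co-compact Fuchsian groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).
\bibitem{Ha} U. Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. 50 (1979).
\bibitem{dlH} P. de la Harpe, \emph{Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint}, C. R. Acad. Sci. Paris S\'er. I 307 (1988).
\bibitem{Jo} P. Jolissaint, \emph{Rapidly decreasing functions in reduced $C^*$-algebras of groups}, Trans. Amer. Math. Soc. 317 (1990).
\bibitem{LL} F. Ledrappier, S. Lim, \emph{Local limit theorem in negative curvature}, Duke Math. J. 170 (2021); arXiv:1503.04156.
\bibitem{MS} G. Mancini, K. Sandeep, \emph{On a semilinear elliptic equation in $\mathbb H^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 7 (2008).
\bibitem{MP} G. Meglioli, F. Punzo, \emph{Semigroup criteria for blow-up and global existence of semilinear heat equations on metric measure spaces}, arXiv:2610.01588.
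\bibitem{Me} P. Meier, \emph{On the critical exponent for reaction-diffusion equations}, Arch. Rational Mech. Anal. 109 (1990).
\bibitem{Pu} F. Punzo, \emph{Blow-up of solutions to semilinear parabolic equations on Riemannian manifolds with negative sectional curvature}, J. Math. Anal. Appl. 387 (2012).
\bibitem{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, Cambridge University Press, 2002.
\bibitem{SW} L. Saloff-Coste, W. Woess, \emph{Transition operators on co-compact $G$-spaces}, Rev. Mat. Iberoam. 22 (2006).
\bibitem{Su} D. Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. 25 (1987).
\bibitem{VSC} N. Th. Varopoulos, L. Saloff-Coste, T. Coulhon, \emph{Analysis and geometry on groups}, Cambridge University Press, 1992.
\bibitem{WY} Z. Wang, J. Yin, \emph{A note on semilinear heat equation in hyperbolic space}, J. Differential Equations 256 (2014).
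\bibitem{We} F. B. Weissler, \emph{Existence and non-existence of global solutions for a semilinear heat equation}, Israel J. Math. 38 (1981).
\end{thebibliography}

\end{document}
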